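# Significance of log-periodic precursors to financial crashes without a benchmark model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to assess log-periodic precursors against a whole class of markets at once. Sornette and Johansen [2001] rested their case on the rejection of a simulated GARCH benchmark, and Feigenbaum objected that this eliminates one model among infinitely many. We prove a sharp inequality for the chance of a prescribed sequence of price corrections. It allows arbitrary volatility, risk premia varying in a given band, and any bubble whose crash hazard per unit variance does not decrease. It yields a closed-form significance level that remains valid when the corrections are picked after the fact. At small noise, the test detects every log-periodic power law whose slope is not monotone, and the others belong to the null hypothesis. We then derive the law of the precursors of a crash selected with hindsight, which gives a test for a catalogue of crashes. Finally, we show that any test calibrated on Brownian motion can be made exact for all daily markets with symmetric shocks, with no asymptotic loss of power in the GARCH benchmark. The results are mathematical, and no data are analyzed.

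## 1 Introduction

A stock market that loses a third of its value in a few weeks destroys wealth on the scale of a national economy. A price pattern that announced such falls would matter to every saver. But the eye finds patterns in any random curve, especially when it already knows where the crash is. How improbable is the pattern, and in which market should this probability be computed?

Sornette and Johansen [2001] argued that prices before large crashes follow

$$I(t)=A+B(t_c-t)^\beta+C(t_c-t)^\beta\cos\big(\omega\ln(t_c-t)-\phi_0\big). \tag{1}$$

They found similar values of $\beta$ and $\omega$ before twenty crashes. They also recalled that only 2 of 1000 series simulated from a GARCH(1,1) model with Student noise gave a comparable fit. They saw no better course than to go on testing standard models one after another.

Here, we replace this sequence of simulations by inequalities that hold for all models in a large class. The main idea is to locate the corrections of a rising market by the *price level* at which they start, not by their date. Log-periodicity survives this change of variable, while volatility drops out.

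Section 2 reviews earlier tests. Section 3 defines a market without log-periodicity. Section 4 proves the main inequality and turns it into a significance level. Section 5 determines which curves (1) the test detects. Section 6 treats crashes selected with hindsight. Section 7 extends the results to daily prices and to drawdown outliers. Section 8 gives guidelines for use, and section 9 concludes.

## 2 A short history of the null hypothesis

Log-periodic precursors were proposed by Sornette et al. [1996] and by Feigenbaum and Freund [1996]. Laloux et al. [1999] questioned whether the corrections really form a geometric series. The GARCH experiment is due to Johansen et al. [2000]. Feigenbaum [2001a; 2001b] replied that a simulation can reject only the process simulated.

Later work refined the noise model or the fit. It includes simulations with heavy-tailed correlated noise [Zhou and Sornette, 2002], Bayesian model comparison [Chang and Feigenbaum, 2006], mean-reverting residuals [Lin et al., 2014] and profile likelihoods [Filimonov et al., 2017]. Each relies on a specified model of the fluctuations. Brée and Joseph [2013] stressed the role of choices made by eye. Filimonov and Sornette [2012] showed that selecting price peaks creates spurious power laws in a random walk.

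Tests that are robust to volatility exist for other questions. They use signs [Campbell and Dufour, 1995; Harvey et al., 2020] or crossings of a price grid [Takeuchi et al., 2009], and test for a random walk, a martingale or an explosive root. We know of no finite-sample test of log-periodicity that allows unknown volatility, an unknown bubble and selection after the fact.

Our tools are classical. The law of the gain before a given drawdown is due to Taylor [1975] and Lehoczky [1977], and we use martingales of the type introduced by Azéma and Yor [1979]. For a diffusion, the corrections form a Poisson process indexed by level [Fitzsimmons, 2022]. Baryshnikov [2019] studied related clock-free features of Brownian motion with constant drift. For constant drift, Theorem 1 and Theorem 3(a) below are versions of Rényi's [1962] law of records. Section 7 builds on the Skorokhod embedding [Obłój, 2004].

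What we add is the inequality for random, path-dependent drift, the monotonicity that survives selection of the crash, and the resulting tests with their power.

## 3 What is a market without log-periodicity?

In the rational expectation bubble model, the price obeys $dp/p=\mu\,dt+\sigma\,dW-\kappa\,dj$, where $j$ jumps at the crash with hazard rate $h$. Absence of arbitrage gives $\mu=r+\kappa h+\sigma\phi$, with $r$ the interest rate and $\phi$ the market price of risk [Sornette and Johansen, 2001, section 5]. Before the crash, the logarithm $X$ of the discounted price therefore satisfies

$$dX=\theta\,dV+dN,\qquad \theta=\frac{\kappa h}{\sigma^2}+\frac{\phi}{\sigma}-\frac12 . \tag{2}$$

Here $N$ is a continuous local martingale and $V$ is its quadratic variation. We keep only the first equation, in a filtration $(\mathcal F_t)$ satisfying the usual conditions. The volatility may be any adapted process, and $\theta$ is the drift per unit variance.

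An *episode* starts at a stopping time, which we take as the origin, with $X_0=0$. Let $M_t=\max_{s\le t}X_s$ and $Y_t=M_t-X_t$. Fix the size $\delta$ of a fall that counts as a crash. The episode ends at a stopping time no later than the first time $Y$ reaches $\delta$, and $X$ is then frozen. A crash by a jump also ends the episode, and the jump is not included in $X$.

**Hypothesis $H_0(\Delta)$.** *There is an adapted, right-continuous, nondecreasing process $\bar\theta$ such that $\bar\theta-\Delta\le\theta\le\bar\theta$ during the episode.*

In words, the drift per unit variance never recedes by more than $\Delta$. This covers:

1. every continuous martingale price, whatever its volatility, with $\Delta=0$;
2. every stochastic discount factor for which $\phi/\sigma$ stays in a band of width $\Delta$;
3. in addition to such a premium, every bubble for which $\kappa h/\sigma^2$ is nondecreasing, whether it is deterministic or random.

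The third case includes the pure power law with constant volatility. If its hazard diverges at $t_c$, one stops just before $t_c$ and passes to the limit. Some restriction of this kind is necessary: the log-periodic rational bubble is itself a martingale once its crash is included, so no test can separate it from all martingales.

Let $T_m$ be the first time $X$ reaches the level $m\ge0$. The *correction at level $m$* has depth

$$D(m)=\sup\{Y_t: M_t=m\},$$

with $D(m)=0$ if the level is never reached. We write $D[a,b)$ for the largest depth at levels in $[a,b)$. These quantities do not depend on the speed at which the price path is traversed.

## 4 How often does chance build a log-periodic staircase?

### 4.1 A bound on record corrections

Let $\mathcal U$ be an open set of sequences $m=(m_1,\dots,m_n)$ with $0=m_0<m_1<\dots<m_n$. Let $\ell_k(m)$ be continuous *look-back lengths* on $\mathcal U$, with $0<\ell_k(m)\le m_k-m_{k-1}$. We call $m$ a *staircase* if, for each $k$,

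$$D(m_k)>D(m')\quad\text{for all } m'\in\big(m_k-\ell_k(m),\,m_k\big).$$

Each step is thus the deepest correction of the climb just before it.

**Theorem 1.** *Assume $H_0(\Delta)$ and set $c=e^{2\Delta\delta}$.*

*(a) Let $[a_k,a_k+\ell_k+\eta_k)$, $k=1,\dots,n$, be fixed disjoint intervals of levels, with $\ell_k,\eta_k>0$. Let $E_k$ be the event $D[a_k+\ell_k,a_k+\ell_k+\eta_k)>D[a_k,a_k+\ell_k)$. Then*

$$P(E_1\cap\dots\cap E_n)\le\prod_{k=1}^n\frac{c\,\eta_k}{\ell_k+c\,\eta_k}. \tag{3}$$

*(b) For every Borel set $\mathcal A\subset\mathcal U$,*

$$E[\text{number of staircases in }\mathcal A]\le c^n\int_{\mathcal A}\prod_{k=1}^n\frac{dm_k}{\ell_k(m)}. \tag{4}$$

*(c) Both bounds are equalities, with $c=1$, when $\theta$ is a nonnegative constant, $\delta=\infty$ and $V_\infty=\infty$.*

Thus no bubble with $\Delta=0$, however it reacts to its own history, makes staircases more often on average than Brownian motion does.

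### 4.2 Derivation

Define $G(\vartheta,y)=\int_0^ye^{2\vartheta u}du$. It increases with both arguments.

**Lemma.** *The following hold on $\{T_a<\infty\}$.*

*(i) Suppose that $\theta\le\bar\theta$ between $T_a$ and $T_{a+\ell}$, with $\bar\theta$ adapted, right-continuous and nondecreasing. Put $\vartheta^*=\bar\theta_{T_{a+\ell}}$ and $\Gamma=1/G(\vartheta^*,D[a,a+\ell))$. Then, for $z>0$,*

$$P(T_{a+\ell}<\infty,\ \Gamma>z\mid\mathcal F_{T_a})\le e^{-z\ell}.$$

*(ii) Suppose that $\theta\ge\vartheta$ between $T_a$ and $T_{a+\eta}$, where $\vartheta$ and $y>0$ are known at $T_a$. Then*

$$P(D[a,a+\eta)>y\mid\mathcal F_{T_a})\le1-e^{-\eta/G(\vartheta,y)}.$$

*Proof.* For $t\ge T_a$, consider

$$U_t=e^{z(M_t-a)}\big(1-zG(\vartheta_t,Y_t)\big),$$

which starts from 1. We have $dY=dM-\theta\,dV-dN$. The maximum grows only when $Y=0$, where $G=0$ and $\partial_yG=1$. The terms in $dM$ therefore cancel in Itô's formula, leaving

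$$dU=z\,e^{z(M-a)+2\vartheta Y}\big[dN+(\theta-\vartheta)\,dV\big]+(\text{term due to the variation of }\vartheta).$$

For (i), take $\vartheta_t=\bar\theta_t$. Both finite-variation terms are nonpositive. Set $U$ to zero from the first time it is nonpositive. If this happens by a jump of $\bar\theta$, the jump to zero is still downward. We obtain a nonnegative supermartingale up to $T_{a+\ell}$.

On the event in (i), $zG(\bar\theta_t,Y_t)\le z/\Gamma<1$ throughout $[T_a,T_{a+\ell}]$. So $U$ survives and equals $e^{z\ell}$ at $T_{a+\ell}$. The maximal inequality gives (i).

For (ii), keep $\vartheta$ constant and take $z=1/G(\vartheta,y)$. Stop when $Y$ reaches $y$ or $M$ reaches $a+\eta$. Then $U$ is a submartingale with values in $[0,e^{z\eta}]$. Hence $1-e^{-z\eta}U$ is a nonnegative supermartingale. It starts at $1-e^{-z\eta}$ and equals 1 if $Y$ reaches $y$, which gives (ii). ∎

We can now prove (3). Consider one interval and drop its index. The event $E$ requires $T_{a+\ell}<\infty$. After that time, $\theta\ge\vartheta^*-\Delta$. The depth $y=D[a,a+\ell)$ is at most $\delta$, and it is positive by (i). Therefore

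$$G(\vartheta^*-\Delta,y)\ge e^{-2\Delta\delta}G(\vartheta^*,y)=\frac1{c\,\Gamma}.$$

Applying (ii) at level $a+\ell$ gives $P(E\mid\mathcal F_{T_{a+\ell}})\le1-e^{-c\eta\Gamma}$. Averaging with (i),

$$P(E\mid\mathcal F_{T_a})\le\int_0^\infty c\eta\,e^{-c\eta z}\,e^{-z\ell}\,dz=\frac{c\eta}{\ell+c\eta}.$$

Order the intervals increasingly. The event $E_k$ requires $T_{a_k}<\infty$, and $E_1,\dots,E_{k-1}$ are decided by that time. Successive conditioning gives (3). Parts (b) and (c) are proved in Appendix A.

### 4.3 The significance of a staircase

Over one oscillation of (1), $t_c-t$ shrinks by the factor $\lambda=e^{2\pi/\omega}$ and $A-I$ shrinks by $\lambda^\beta$. Define the gaps and their log-ratios

$$g_k=m_{k+1}-m_k,\qquad \rho_k=\ln(g_k/g_{k+1}).$$

For corrections one period apart, all the $\rho_k$ equal $2\pi\beta/\omega$. This signature involves neither $t_c$ nor $A$. We measure its quality by the *spread* $\max_k\rho_k-\min_k\rho_k$.

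Fix $n\ge4$ and a fraction $\xi\in(0,1]$. Use the look-backs $\ell_1=\xi g_1$ and $\ell_k=\xi g_{k-1}$ for $k\ge2$, on the set $m_1>\xi g_1$. Search among all staircases with $m_1\le L$, with $g_1\ge g_*$, and with $\min_k\rho_k$ in a fixed interval of length $Q$.

**Corollary.** *Under $H_0(\Delta)$, the probability that this search finds a staircase of spread at most $w$ does not exceed*

$$p(w)=\Big(\frac c\xi\Big)^n\,\frac L{g_*}\,(n-2)\,Q\,w^{\,n-3}. \tag{5}$$

Indeed, the measure in (4) becomes $\xi^{-n}\,dm_1\,g_1^{-2}dg_1\,d\rho_1\cdots d\rho_{n-2}$. The first two variables contribute at most $L/g_*$. There are $n-2$ choices for the smallest log-ratio, which contributes $Q$. Each of the other $n-3$ contributes at most $w$.

Hence $p$, evaluated at the smallest spread found, is a valid significance level. Since (4) counts every staircase, it does not matter how the analyst came to choose one.

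For illustration, take $c=\xi=1$, $L/g_*=10$, $Q=0.7$ and $w=0.1$. Then (5) gives $0.21$ for five corrections and $0.028$ for six.

## 5 Does the test detect a real log-periodic bubble?

Let $X_t=I(t)-I(0)+\sigma W_t$ on $[0,t_e]$, with $t_e<t_c$, $B<0$, $|C|<|B|$ and $0<\beta<1$. Take $\delta$ larger than the drawdowns of $I$. Consider the condition

$$|C|\sqrt{(\beta^2+\omega^2)\big((1-\beta)^2+\omega^2\big)}>|B|\,\beta(1-\beta). \tag{6}$$

**Theorem 2.** *If (6) fails, the market satisfies $H_0(0)$.*

*If (6) holds, suppose that $[0,t_e]$ contains $n+1$ periods and that $2\pi\beta/\omega$ is interior to the interval searched. Then, for every large enough $L$ and all small enough $g_*$ and $\xi$, the significance level (5) tends to zero in probability as $\sigma\to0$.*

The proof is in Appendix B. In the small-noise limit, the test therefore detects every curve (1) that lies outside the null hypothesis. The curve need not have visible dips: a periodic slowing of the rise is enough.

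The nine new fits of Sornette and Johansen [2001] all satisfy (6). Their reported parameters give $|C/B|\,\omega^2>0.75$ in each case, whereas $\beta(1-\beta)\le1/4$.

## 6 The issue of selection

### 6.1 What precedes a crash chosen with hindsight?

Formula (5) pays for the search over the whole episode. A catalogue of crashes raises a different question: *given* that the market peaked at level $H$ and then crashed, what should the earlier corrections look like?

We answer it for *price-driven* markets. In these, $X$ is a diffusion with unit variance and drift $\theta(x)$, run on an arbitrary continuous increasing clock. It crashes by a jump at the rate $\chi(x)\ge0$ per unit variance. The episode lasts until this jump, until $Y=\delta$, or until a critical level $x_c\le\infty$ is reached.

Below $x_c$, we assume that $\theta$ is continuously differentiable, that $\chi$ is continuous, and that

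$$q=\theta^2+\theta'+2\chi\ge0.$$

A continuous efficient market with a constant premium per unit variance has constant $q$. A rational bubble has $\theta=\kappa\chi-\frac12$ plus a premium, by (2). If the premium is a nonnegative constant and $\chi$ is increasing and convex, then $q$ is nondecreasing. Indeed $\theta'$ is nondecreasing, and $(\theta^2+2\chi)'=2\chi'(1+\kappa\theta)\ge0$ because $\kappa\le1$.

Let $H<\infty$ be the peak of the episode. Define its *ladder* by $m_0=0$ and

$$m_k=\text{level of the deepest correction in }(m_{k-1},H).$$

**Theorem 3.** *(a) If $q$ is constant, the ratios $\lambda_k=(H-m_{k-1})/(H-m_k)$ are independent of each other and of $H$, with $P(\lambda_k>y)=1/y$ for $y\ge1$.*

*(b) If $q$ is nondecreasing, then given $H$ and $m_1,\dots,m_{k-1}$, the level $m_k$ has a nonincreasing density on $(m_{k-1},H)$.*

The proof is in Appendix C. By (a), corrections accumulate geometrically before every crash of such an efficient market. By (b), $\ln\lambda_k$ has a nonincreasing density, so a bubble that merely accelerates has no preferred scaling ratio.

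### 6.2 A test for a catalogue of crashes

A nonincreasing density $f$ on $(0,\infty)$ satisfies $gf(g)\le1$. By Theorem 3(b), the logarithm of each new gap of the ladder thus has conditional density at most 1. The same is true of each $\rho_k$, given $H$ and the preceding corrections.

Suppose that each episode, given the earlier ones, is price-driven with its own nondecreasing $q$. Select episodes by any rule based on their peak height and on earlier episodes. Collect from their ladders, in order, a number $R$ of log-ratios fixed in advance. Then

$$P(\text{spread of the }R\text{ log-ratios}\le w)\le R\,w^{R-1}. \tag{7}$$

To see this, condition on the first log-ratio. The joint density of the others is at most 1, and the region where the spread is at most $w$ has volume $Rw^{R-1}$.

The same density bound gives a count. The number of log-ratios in an interval of length $w\le1$, fixed in advance, is stochastically dominated by a Binomial$(R,w)$ variable.

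These tests address the claim that the scaling ratio is universal, and they carry no search factor. For example, twenty crashes with three corrections each and a spread of $0.5$ would give $20\times2^{-19}\approx4\times10^{-5}$.

When the curve (1) starts by rising and has real dips, its ladder at small noise consists of those dips (Appendix B, first case). The bound (7) then tends to zero for bubbles sharing the ratio $\beta/\omega$.

### 6.3 A cautionary remark on the log-frequency

In case (a), $\ln\lambda_k$ is exponential with mean 1. The ratio of two consecutive gaps is distributed as $U/((1-U)U')$, with $U$ and $U'$ independent and uniform. Hence

$$P(g_k/g_{k+1}>y)=E\Big[\frac1{1+yU'}\Big]=\frac{\ln(1+y)}y,\qquad E[\rho_k]=1.$$

The median ratio is about $2.51$.

In a steadily rising market with small noise, dates are proportional to levels, so the same ratios describe time. Chance alone then produces on average one ladder correction per unit of log-time, which corresponds to $\omega=2\pi$.

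Sornette and Johansen [2001] report $\omega/2\pi=1.1\pm0.2$. Their estimate comes from a different statistic, and we do not claim to have explained it. But a mean log-frequency near 1 is not in itself surprising. The evidence must come from a small dispersion, which is what (7) measures.

## 7 From continuous paths to daily prices

### 7.1 Arbitrary returns

Let $r_t$ be the daily increments of $X$. Fix a size $\bar s$. End the episode before the first move larger than $\bar s$, or at the first close with $Y\ge\delta$.

Suppose that, given the past and $|r_t|\le\bar s$, both signs are possible. There is then a unique $\theta_t$ such that

$$E\big[G(-\theta_t,r_t)\ \big|\ \text{past},\ |r_t|\le\bar s\big]=0,$$

because the left side decreases continuously from $+\infty$ to $-\infty$ as $\theta_t$ increases. The number $2\theta_t$ is the adjustment coefficient of ruin theory. For a martingale with moves bounded by $\bar s$, it vanishes whatever the skewness.

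Define corrections from closing prices, with the look-backs of section 4.3. Call a staircase *clear* if each step is deeper by more than $2\bar s$ than all corrections in its look-back.

**Proposition 4.** *Suppose that $\theta_t$ obeys $H_0(\Delta)$, with $\bar\theta_t$ known on day $t-1$. If $\ell_k>2\bar s$ on $\mathcal A'=\mathcal A+[0,\bar s]^n$, the probability of a clear staircase in $\mathcal A$ is at most*

$$e^{2n\Delta(\delta+2\bar s)}\int_{\mathcal A'}\prod_k\frac{dm_k}{\ell_k(m)-2\bar s}.$$

*Proof.* Every centered law is a mixture of centered two-point laws carried by its support [Obłój, 2004]. Apply this to $G(-\theta_t,r_t)$, noting that $G(-\theta_t,\cdot)$ is the scale function of Brownian motion with drift $\theta_t$. The return is then the exit value of this motion from a random subinterval of $[-\bar s,\bar s]$.

Joining the days gives a hidden continuous path that obeys $H_0(\Delta)$. It passes through the closes and stays within $\bar s$ of the latest close. Its maximum exceeds that of the closes by at most $\bar s$. Its drawdown exceeds the latest closing drawdown by at most $2\bar s$.

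Take a clear staircase $m$. Let $m_k'$ be the lowest level in $[m_k,m_k+\bar s]$ at which the hidden depth is greatest. This depth is at least the observed $D(m_k)$. The hidden depths at levels in $(m_k-\ell_k(m)+\bar s,\,m_k)$ are smaller, by clearness. Since $\ell_k(m')\le\ell_k(m)+\bar s$, the sequence $m'$ is a hidden staircase for the look-backs $\ell_k-2\bar s$. Now apply (4). ∎

### 7.2 Returns with fair signs

The margins above can be removed when signs are fair. Consider finitely many days and put

$$d_t=E[\operatorname{sign}r_t\mid r_1,\dots,r_{t-1},|r_t|].$$

We assume $|d_t|<1$, and say that the market has *fair signs* if $d_t\equiv0$. This holds when $r_t=\sigma_t\zeta_t$ with $\zeta_t$ symmetric and independent of $\sigma_t$ and of the past. It includes the Student GARCH benchmark after removal of its mean. It also includes variants with a leverage effect, long memory or changes of volatility regime.

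Choose a step size $s_t$, a function of the past and of $|r_t|$ that is positive exactly when $r_t\ne0$. For each day, draw a Brownian path until it leaves $(-s_t,s_t)$. Reflect it if necessary, so that it exits on the side of $r_t$. Join these pieces, and continue after the last day with an independent Brownian motion.

Call the result $Z_\tau$, where $\tau$ is the time of the drawn paths. With $s_t=|r_t|$, this path passes through all the closing prices.

**Theorem 5.** *The path $Z$ is a Brownian motion with drift*

$$b_\tau=\frac{d_t}{s_t+d_t\,x}$$

*during day $t$, where $x$ is its displacement since the day began, and with drift zero after the last day. In particular, $Z$ is exactly a standard Brownian motion in every market with fair signs.*

*For a deterministic square-integrable function $\vartheta$, put*

$$\varepsilon^2=\tfrac14E\int_0^\infty(b_\tau-\vartheta_\tau)^2d\tau.$$

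*Every test applied to $Z$ rejects with a probability within $\varepsilon$ of its power against Brownian motion with drift $\vartheta$. Moreover, no test of the returns that has level $\alpha$ in all markets with fair signs has power above*

$$\Phi(\|\vartheta\|_2-z_\alpha)+\varepsilon,$$

*where $\Phi$ is the normal distribution function and $\Phi(z_\alpha)=1-\alpha$.*

The proof is in Appendix D. Theorems 1 and 3 thus apply to daily data with fair signs, with no margin.

The same holds for any other procedure applied to $Z$, including a least-squares fit of (1) on windows chosen by inspecting $Z$. Its Brownian calibration is exact for all these markets. For such procedures, Brownian motion is the only benchmark that needs to be simulated.

Appendix D also considers the Student GARCH benchmark with an added drift, such as the slope of (1), scaled to lie at the limit of detection. For a suitable $s_t$, we show that $\varepsilon\to0$ as the number of days grows. The Neyman–Pearson test applied to $Z$ then attains the upper bound of Theorem 5. A wrong choice of $s_t$ can cost power, but it never affects the level.

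### 7.3 Are large drawdowns outliers?

Sornette and Johansen [2001] asked for a test of outliers that does not rest on a fitted law for ordinary drawdowns. Theorem 5 provides one for drawdowns defined with a tolerance $y_0$.

Take $s_t=|r_t|$. Cut $Z$ into alternating falls and rises, recognizing a reversal once it reaches $y_0$. For Brownian motion, the further fall before a rebound of $y_0$ is exponential with mean $y_0$ [Taylor, 1975]. By the strong Markov property, successive falls are independent.

The excesses of the falls over $y_0$ are therefore an exponential sample in every market with fair signs. Outlier tests for exponential samples [Pisarenko and Sornette, 2012], applied to a fixed number of these excesses, are then exact. Such a test responds to the persistence of losses. A single very large daily loss counts only as one toss of a coin.

## 8 Guidelines for use

Choose $\delta$, $\Delta$, $n$ and the search ranges before looking at the data. If several settings or several episodes are tried with (5), multiply by their number.

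The band $\Delta$ must absorb every decrease of $\theta$ that one does not wish to call log-periodic. During a bubble, this includes decreases caused by a rise in volatility.

For a catalogue, (7) avoids the search factor. Its null hypothesis is narrower, since it does not cover bubbles driven by calendar time.

The interpolation of section 7.2 is random and should be drawn once. If the mean return is unknown, take the largest significance level over its admissible values. If shocks are skewed, use Proposition 4, which is informative only when $\bar s$ is small compared with the gaps.

A rejection by (5) shows that the drift per unit variance has receded by more than $\Delta$. It does not identify the mechanism, and it does not by itself forecast a crash.

## 9 Conclusion

The new results of this paper are:

1. a sharp bound on sequences of record corrections, valid for arbitrary volatility, bounded variation in the risk premium and all non-oscillating bubbles;
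2. a closed-form significance level for log-periodicity that accounts for the search, with the exact condition under which it detects (1) at small noise;
3. a proof that price-driven accelerating bubbles have no preferred scaling ratio even when the crash is selected with hindsight, and a test of universality that follows from it;
4. a conservative extension to general daily returns, and an exact extension to returns with fair signs that loses no power asymptotically in the GARCH benchmark.

We have not applied these tests to market data, so we do not claim that the historical precursors are significant. Nor have we shown that (5) and (7) are the most powerful tests of their null hypotheses. What we have shown is that the verdict need not depend on the choice of a simulated benchmark.

## Appendix A: Counting staircases

The measure on the right of (4) is outer regular. Every open subset of $\mathcal U$ is a disjoint union of half-open dyadic cubes with closure in $\mathcal U$. It therefore suffices to treat one such cube $\mathcal A$.

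Divide it into cubes of side $\eta$. Let $\eta'$ be $2\eta$ plus the largest oscillation of any $\ell_k$ on a small cube, so that $\eta'\to0$ with $\eta$. For a small cube with lower corner $u$, put

$$a_k=u_k-\ell_k(u)+\eta'.$$

The intervals $[a_k,u_k+\eta)$ are disjoint, because $\ell_k(u)\le u_k-u_{k-1}$.

If the small cube contains a staircase $m$, then $[a_k,u_k)$ lies in the look-back of $m_k$. The largest depth there is attained, by continuity of $X$. Hence $D[u_k,u_k+\eta)>D[a_k,u_k)$ for each $k$. By (3), this has probability at most

$$\prod_k\frac{c\eta}{\ell_k(u)-\eta'}.$$

Distinct staircases eventually fall in distinct cubes. Their number is thus at most the lower limit of the number of occupied cubes. Fatou's lemma and the convergence of Riemann sums give (4).

For (c), $X$ is a time-changed Brownian motion with constant drift. Its corrections form a Poisson process with intensity $dm\,\nu(dy)$, where $\nu(y,\infty)=1/G(\theta,y)$ [Fitzsimmons, 2022]. The deepest correction of an interval is uniformly located, and disjoint intervals are independent. This gives equality in (3).

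The multivariate Mecke formula [Last and Penrose, 2017] expresses an expected sum over distinct points of a Poisson process as an integral against the intensity, with those points added to the process. The look-backs are disjoint and contain none of the steps. Each step therefore contributes

$$dm_k\int\nu(dy)\,e^{-\ell_k\nu(y,\infty)}=\frac{dm_k}{\ell_k},$$

which gives equality in (4). ∎

## Appendix B: Detection of a log-periodic bubble

Differentiating (1) twice gives, for some phase $\phi_2$,

$$I''=(t_c-t)^{\beta-2}\Big[|B|\beta(1-\beta)+C\sqrt{(\beta^2+\omega^2)((1-\beta)^2+\omega^2)}\,\cos\big(\omega\ln(t_c-t)-\phi_2\big)\Big].$$

If (6) fails, $\theta=I'/\sigma^2$ is nondecreasing, which is $H_0(0)$.

Assume (6). We exhibit a staircase whose levels converge in probability to points one period apart on the curve. Its spread then tends to zero, and so does (5). For each fixed $e>0$, the event $\sup|\sigma W|\le e$ has probability tending to one. We work on this event, with $e$ small.

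*First case: $I'$ changes sign.* Then $I$ has one local maximum per period. These maxima increase, because $|C|<|B|$. Each is followed by a dip, whose depth decreases geometrically from one period to the next.

The process $Y$ differs from the drawdown of $I$ by at most $2e$. In each dip, the times when the drawdown of $I$ exceeds $2e$ form an interval, which lies in a single correction of $X$. The level of this correction is within $e$ of that of the dip, and its depth is within $2e$. All other corrections have depth at most $4e$.

Discard the first local maximum. For small $\xi$, the next $n$ give the required staircase.

*Second case: $I'\ge0$.* Then $I$ is strictly increasing, and $I'$ has one strict local minimum per period. Let $v(m)$ be the slope $I'$ at the time when $I-I(0)=m$. Discard the first local minimum of $v$, and let $m^*$ be any of the next $n$.

Choose an interval $J$, with $m^*$ in its interior, on whose closure $m^*$ is the only minimizer of $v$. For small $\xi$, it contains the look-backs of all levels near $m^*$. It suffices to show that the first deepest correction in $J$ converges to $m^*$.

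Given a small neighborhood $O$ of $m^*$, choose $0<v_1<v_2$ and a closed interval $J'\subset O$ of positive length such that $v<v_1$ on $J'$ and $v>v_2$ on the closure of $J\setminus O$. Freeze $X$ when $|\sigma W|$ reaches $e$. Until then, $M_t$ is within $e$ of $I(t)-I(0)$. Hence $\theta\le v_1/\sigma^2$ while $M\in J'$, and $\theta\ge v_2/\sigma^2$ while $M\in J\setminus O$.

Take $y=\sigma^2\ln(1/\sigma^2)/(v_1+v_2)$. Then

$$G(v_i/\sigma^2,y)=\frac{\sigma^2}{2v_i}\Big(\sigma^{-4v_i/(v_1+v_2)}-1\Big),$$

which tends to $0$ for $i=1$ and to $\infty$ for $i=2$.

Part (i) of the Lemma, with $z=1/(2G(v_1/\sigma^2,y))$, shows that $J'$ contains a correction deeper than $y$ with probability tending to one. Part (ii) shows that, with probability tending to one, the two components of $J\setminus O$ contain none. ∎

## Appendix C: The law of the precursors

The ladder does not depend on the clock, so we take $V_t=t$. By Itô's theorem, the excursions $\mathsf e$ of standard Brownian motion below its maximum, indexed by level, form a Poisson process. Its intensity is $dm\,\mathfrak n(d\mathsf e)$, with $\mathfrak n(\text{depth}>y)=1/y$ [Revuz and Yor, 1999, chapter XII].

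Fix $0<x<x_c$. By Girsanov's theorem, the law of the path up to $T_x$, restricted to episodes that survive until then, has the following density with respect to Wiener measure:

$$\mathbf 1\{D[0,x)<\delta\}\,\exp\Big(\int_0^{T_x}\theta(X)\,dX-\int_0^{T_x}\big(\tfrac12\theta^2+\chi\big)(X)\,dt\Big).$$

Itô's formula gives $\int_0^{T_x}\theta(X)\,dX=\int_0^x\theta-\frac12\int_0^{T_x}\theta'(X)\,dt$. The time spent at the maximum has measure zero. The density is therefore a constant times the product, over the excursions, of the weights

$$\pi(m,\mathsf e)=\mathbf 1\{\text{depth of }\mathsf e<\delta\}\,\exp\Big(-\tfrac12\int q\big(m-\mathsf e(u)\big)\,du\Big)\in[0,1],$$

where the integral runs over the duration of $\mathsf e$.

Reweighting a Poisson process by such a product and normalizing multiplies its intensity by $\pi$, as its Laplace functional shows. Given survival to $T_x$, the excursions below $x$ are thus Poisson with intensity $\pi\,dm\,\mathfrak n(d\mathsf e)$. This intensity does not depend on $x$. By the strong Markov property at $T_x$, these excursions are also independent of $H$ given survival.

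Applying this to all rational $x<H$, we find that, given $H$, the corrections in $(0,H)$ are Poisson with intensity $dm\,\nu_m(dy)$. Here $\nu_m$ is the image of $\pi(m,\cdot)\,\mathfrak n$ under the depth.

The measure $\nu_m$ is at most $dy/y^2$, so it has no atoms and has finite mass above each positive depth. Every interval of levels contains corrections, by absolute continuity with respect to Wiener measure. The ladder is therefore well defined.

By the Mecke formula, a Poisson process conditioned on its deepest point is, apart from that point, Poisson with the intensity restricted to smaller depths. Iterate this fact, conditioning on $H$ and on the first $k-1$ levels and depths of the ladder. Write $y_{k-1}=D(m_{k-1})$ for $k\ge2$, and use $\delta$ in its place for $k=1$. The density of $m_k$ at $m\in(m_{k-1},H)$ is

$$\int_{y<y_{k-1}}\nu_m(dy)\,\exp\Big(-\int_{m_{k-1}}^H\nu_{m'}(y,y_{k-1})\,dm'\Big).$$

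The exponential does not depend on $m$.

If $q$ is nondecreasing, then $\pi$ is nonincreasing in $m$, and so is the measure $\nu_m$. The density is then nonincreasing. Averaging over the earlier depths preserves this property, which proves (b).

If $q$ is constant, the density is constant. Then $1/\lambda_k$ is uniform given $H$ and the earlier ladder, which proves (a). ∎

## Appendix D: Interpolation and the GARCH benchmark

**Proof of Theorem 5.** Start from a standard Brownian motion $Z$ and independent uniform variables known at time zero. Recursively generate $|r_t|$ from the $t$-th uniform, using its true conditional law given $r_1,\dots,r_{t-1}$. Let $S_t$ be the first time after $S_{t-1}$ at which $Z$ has moved by $s_t$, with $S_0=0$. Let the direction of this move be the sign of $r_t$.

Call this law $P_0$. Under it the signs are fair. By reflection symmetry, each piece of $Z$, given its exit side, has the law prescribed in section 7.2. The true joint law of the data and their interpolation is therefore

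$$P=\prod_t(1+d_t\operatorname{sign}r_t)\cdot P_0.$$

During day $t$, the density martingale is multiplied by $1+d_tx/s_t$. It thus equals $\exp(\int b\,dZ-\frac12\int b^2d\tau)$, and Girsanov's theorem gives the drift $b$.

Let $P_\vartheta=\exp(\int\vartheta\,dZ-\frac12\int\vartheta^2d\tau)\cdot P_0$. The relative entropy of $P$ with respect to $P_\vartheta$ is $\frac12E\int(b-\vartheta)^2d\tau=2\varepsilon^2$. By Pinsker's inequality, their total variation distance is at most $\varepsilon$. This proves the statement about tests applied to $Z$.

A test of level $\alpha$ in all markets with fair signs has level $\alpha$ under $P_0$. By the Neyman–Pearson lemma, its power under $P_\vartheta$ is at most $\Phi(\|\vartheta\|_2-z_\alpha)$. Its power under $P$ is larger by at most $\varepsilon$. ∎

**The benchmark.** Over $K$ days, let

$$r_t=K^{-1/2}F(t/K)+\sigma_t\zeta_t,\qquad \sigma_t^2=c_0+c_1r_{t-1}^2+c_2\sigma_{t-1}^2.$$

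Here $F$ is continuous on $[0,1]$, $\sigma_1>0$ is fixed, $c_0>0$ and $c_1,c_2\ge0$. The $\zeta_t$ are independent Student variables with 4 degrees of freedom.

Assume $E\ln(c_1\zeta^2+c_2)<0$. For $F=0$, the volatility then converges almost surely to a stationary ergodic version $\sigma$ [Nelson, 1990]. Put

$$\psi(x)=\frac{5x}{4+x^2},\qquad \mathcal I=E[\psi(\zeta)^2]\,E[\sigma^{-2}],\qquad s_t=\frac{\psi(|r_t|/\sigma_t)}{\sigma_t\sqrt{K\mathcal I}}.$$

Take $\vartheta=\sqrt{\mathcal I}\,F$ on $[0,1]$ and $\vartheta=0$ afterwards.

With $x=|r_t|/\sigma_t$ and $u=F(t/K)/(\sigma_t\sqrt K)$, the Student density gives

$$d_t=\tanh\Big(\tfrac52\operatorname{artanh}\frac{2xu}{4+x^2+u^2}\Big)=u\,\psi(x)\big(1+O(1/K)\big).$$

The error is uniform, because $\sigma_t$ is bounded below. Hence $b_\tau=\sqrt{\mathcal I}\,F(t/K)+O(K^{-1/2})$ during day $t$.

It remains to compare the two clocks. Given the data, the durations $S_t-S_{t-1}$ are independent, with mean $s_t^2$ and variance $\frac23s_t^4$. Since $s_t^2=O(1/K)$, Doob's inequality gives $\max_t|S_t-\sum_{i\le t}s_i^2|\to0$ in $L^2$. Also, $S_K$ is bounded in $L^2$.

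For $F=0$, the ergodic theorem gives $\max_t|\sum_{i\le t}s_i^2-t/K|\to0$ in probability. The logarithm of the Student density has a bounded second derivative. Each day therefore contributes $O(u^2)=O(1/K)$ to the relative entropy of the law with drift $F$ with respect to the law with $F=0$. The total is bounded, so the convergence in probability also holds with drift $F$.

Thus $\max_t|S_t-t/K|\to0$ in probability. By uniform continuity of $F$, the integral $\int(b-\vartheta)^2d\tau$ tends to zero in probability. It is at most a constant times $1+S_K$, so it is uniformly integrable. Therefore $\varepsilon\to0$. ∎
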